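\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\title{No small Clifford $2$-designs in prime dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the smallest unitary $2$-design in the Clifford group of
prime dimension $p$ has size of order $p^5$, the order of the whole group.
The proof uses moments over the split, nonsplit and nilpotent families of
$2\times2$ matrices.
\end{abstract}
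\maketitle

\section{Introduction}

Let $dW$ be the Haar probability measure on $\mathrm U(d)$. A finite
nonempty set $\mathcal D$ of unitary matrices, taken up to scalar factors,
is a unitary $2$-design if
\begin{equation}\label{eq:design}
 \frac1{|\mathcal D|}\sum_{W\in\mathcal D}(W\otimes W)M(W\otimes W)^*
 =\int_{\mathrm U(d)}(W\otimes W)M(W\otimes W)^*\,dW
\end{equation}
for every operator $M$ on $\mathbb C^d\otimes\mathbb C^d$.
Gross, Audenaert and Eisert \cite[Theorem~5]{GAE} proved that
$|\mathcal D|\ge d^4-2d^2+2$, and they conjectured that the leading term
is correct. The standard source of designs is the Clifford group. In odd
prime dimension $p$ this is a group
$\mathcal C_p\cong\F_p^2\rtimes\SL_2(\F_p)$ of order $p^5-p^3$, which is
itself a $2$-design. For $p=3,5,7,11$ it contains designs with only
$p^4-p^2$ elements \cite{Chau,GAE}. These examples leave open where the
smallest design in $\mathcal C_p$ lies between the orders $p^4$ and $p^5$.
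We show that it has order $p^5$.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let a proper subset $\mathcal D$ of
$\mathcal C_p$ be a unitary $2$-design. Then
$|\mathcal D|=\lambda p^2(p^2-1)$ for an integer $\lambda$ with
\[
 \lambda(p-\lambda)\ge\frac{(p^2-1)(\sqrt p-1)^2}{12p}.
\]
In particular, $|\mathcal D|\ge\bigl(\frac12-\frac1{\sqrt6}-o(1)\bigr)p^5$
as $p\to\infty$.
\end{theorem}

As far as we know, the strongest earlier bound is $\lambda\ge2$ for
$p\ge13$. A design with $\lambda=1$ gives a sharply transitive subset of
$\SL_2(\F_p)$. Coolsaet, De Beule and Siciliano \cite{CDS} conjectured
that no such subset exists for $p\ge13$, and Bamberg and Mattheus
\cite{BaMa} recently proved this. For odd prime powers that are not
prime, nonexistence is due to De Beule and G\'acs \cite{DBG}.

For every odd prime power $q$ there is a group
$\mathcal C_q\cong\F_q^2\rtimes\SL_2(\F_q)$ of Clifford operators in
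dimension $q$, and Chau \cite{Chau} showed that it is a $2$-design.
Our second theorem covers these groups. It also allows $\mathcal D$ to be
a multiset, with elements counted according to their multiplicities.

\begin{theorem}\label{thm:repeated}
Let $q=p^h$ with $p$ an odd prime, and let a multiset $\mathcal D$ of
elements of $\mathcal C_q$ satisfy \eqref{eq:design}.
\begin{enumerate}
\item[(a)] If $h=1$, then $|\mathcal D|\ge p^2(p+1)(p+2)(p+3)/24$.
\item[(b)] If $h\ge2$, then $p^{\lfloor h/2\rfloor}q^2(q^2-1)$ divides
$|\mathcal D|$.
\end{enumerate}
\end{theorem}

Thus every design in every $\mathcal C_q$ has at least a constant times
$q^{13/3}$ elements. In most prime dimensions no other finite group does
better than $\mathcal C_p$.

\begin{corollary}
Let $p$ be a sufficiently large prime which is not of the form
$(3^n\pm1)/2$ or $(2^n\pm1)/3$. Every unitary $2$-design contained in a
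finite subgroup of $\mathrm{PU}(p)$ has more than $p^5/24$ elements.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the preimage of the finite subgroup in $\mathrm{SU}(p)$.
Averaging \eqref{eq:design} over $\Gamma$ shows that $\Gamma$ is a
$2$-design. Bannai, Navarro, Rizo and Tiep \cite[Theorem~3]{BNRT}
classified such groups. Outside the excluded dimensions and finitely
many others, $\Gamma$ normalizes $Z(\Gamma)E$, where $E$ is an irreducible
extraspecial group of order $p^3$ and exponent $p$. The group $E$ is
unitarily conjugate to the group generated by the operators $D_v$ of
Section~\ref{sec:weil}. Hence the design is conjugate to one in
$\mathcal C_p$, and Theorem~\ref{thm:repeated}(a) applies.
\end{proof}

These results do not decide the conjecture of Gross, Audenaert and Eisert
for arbitrary unitary matrices. They also do not cover designs with
arbitrary real weights, or the full Clifford group in dimension $p^h$
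with $h\ge2$, which is larger than $\mathcal C_q$.

Write the elements of $\mathcal C_q$ as pairs $(u,g)$ with $u\in\F_q^2$
and $g\in\SL_2(\F_q)$. For a positive integer $\lambda$, we say that a set
or multiset $S$ in $\SL_2(\F_q)$ has \emph{index} $\lambda$ if
\begin{equation}\label{eq:index}
 \#\{g\in S: gv=w\}=\lambda\qquad(v,w\in\F_q^2\setminus\{0\}).
\end{equation}
In this case $|S|=\lambda(q^2-1)$. If $\mathcal D$ is a design, then all
its fibres $S_u=\{g:(u,g)\in\mathcal D\}$ have the same index
(Lemma~\ref{lem:fibres}). Both theorems are statements about this index.

Recently, Bondarenko and Mitin \cite{BoMi} constructed spherical
$7$-designs of optimal order from Weil operators. They sort the trace zero
$2\times2$ matrices over $\F_p$ into \emph{split}, \emph{nonsplit} and
\emph{nilpotent} types. Their lower moments are known for each type. The
highest moment is evaluated only after the three types are added, by
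counting the scalar classes of matrices that satisfy the linear conditions
imposed by a pair of group elements. The proof of our lower bound has a similar
structure. The quantities to be averaged are the numbers of $g\in S$ with a
prescribed value of $\tr(Xg)$. Their means are known for each type, and
counting pairs gives the sum of their variances over all three types.
The split and nilpotent variances are explicit, while a congruence modulo
$p$ forces the nonsplit variances to be large.

Congruences were combined with incidence counts by Ball, Govaerts and
Storme \cite{BGS} in their classification of the ovoids of $Q(4,p)$. For
$\lambda=1$, the split and nilpotent counts appear in
\cite[Section~2]{CDS}, and congruences for the nonsplit counts were found
by De Beule \cite[Section~3]{DB}.

Section~\ref{sec:size} derives Theorem~\ref{thm:main} from the moment
identities in Proposition~\ref{prop:moments} and the congruence in
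Proposition~\ref{prop:congruence}. Section~\ref{sec:weil} defines
$\mathcal C_q$ and reduces \eqref{eq:design} to \eqref{eq:index}. The two
propositions are proved in Section~\ref{sec:moments}, and
Theorem~\ref{thm:repeated} is proved in Section~\ref{sec:repeated}.

\section{The size of a design}\label{sec:size}

Fix an odd prime $p$ and a set $S\subset\SL_2(\F_p)$ of index $\lambda$.
Let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$. For a
$2\times2$ matrix $X$ over $\F_p$ and $t\in\F_p$, put
\[
 n(X,t)=\#\{g\in S:\tr(Xg)=t\}.
\]
For $\Delta\in\F_p^\times$, let $\mu(t,\Delta)$ and $V(t,\Delta)$ be the
mean and the variance of $n(X,t)$ as $X$ runs over the $p(p^2-1)$ matrices
of determinant $\Delta$.

If $\det X=\Delta$ and $g$ is counted by $n(X,t)$, then $Z=Xg-\frac t2I$
has trace zero and $-\det Z=(t^2-4\Delta)/4$. We assign to the pair
$(t,\Delta)$ the corresponding type, as in Table~\ref{tab:types}.

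\begin{table}[!ht]
\caption{Moments of $n(X,t)$ for one pair $(t,\Delta)$}\label{tab:types}
\centering
$
\begin{array}{c|c|c|c|c}
 \text{type}&t^2-4\Delta&\text{number of pairs}&\mu(t,\Delta)&V(t,\Delta)\\ \hline
 \text{split}&\text{nonzero square}&(p-1)(p-2)/2&\lambda(p+1)&0\\
 \text{nonsplit}&\text{nonsquare}&p(p-1)/2&\lambda(p-1)&\text{not prescribed}\\
 \text{nilpotent}&0&p-1&\lambda p&\lambda(p-\lambda)
\end{array}$
\end{table}

\subsection{The inequality for the index}
The next two propositions are proved in Section~\ref{sec:moments}.

\begin{proposition}\label{prop:moments}
The means of all three types, and the variances of the split and nilpotent
types, are those in Table~\ref{tab:types}. The sum over all three types is
\begin{equation}\label{eq:total-variance}
 \sum_{t\in\F_p}\sum_{\Delta\in\F_p^\times}V(t,\Delta)
 =p(p-1)\lambda(p-\lambda).
\end{equation}
\end{proposition}

The nonsplit pairs are $(t,\Delta)=(\alpha+\alpha^p,\alpha^{p+1})$ with
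$\alpha\in\F_{p^2}\setminus\F_p$, and each pair comes from two values of
$\alpha$. The element $\zeta=\alpha^{p-1}$ lies in the nonsplit torus
\[
 T=\{\zeta\in\F_{p^2}:\zeta^{p+1}=1\},
\]
so $\zeta+\zeta^{-1}=\zeta+\zeta^p$ belongs to $\F_p$.

\begin{proposition}\label{prop:congruence}
For $\alpha,t,\Delta,\zeta$ as above and every $X$ with $\det X=\Delta$,
\begin{equation}\label{eq:congruence}
 n(X,t)-\lambda(p-1)\equiv\lambda(\zeta+\zeta^{-1})\pmod p .
\end{equation}
\end{proposition}

Subtracting the $p-1$ nilpotent terms from \eqref{eq:total-variance} leaves
\begin{equation}\label{eq:nonsplit-variance}
 \sum_{(t,\Delta)\text{ nonsplit}}V(t,\Delta)=(p-1)^2\lambda(p-\lambda).
\end{equation}
Define a function $B$ on $\F_p$ by $B(r)=r(p-r)$ for $0\le r<p$. An
integer $z\equiv r\pmod p$ cannot lie strictly between $r-p$ and $r$, so
\[
 0\le(z-r)(z-r+p)=z^2+(p-2r)z-B(r).
\]
We apply this to the left side of \eqref{eq:congruence}. As $X$ varies,
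this integer has a fixed residue and mean zero. Averaging gives
\[
 V(t,\Delta)\ge B\bigl(\lambda(\zeta+\zeta^{-1})\bigr).
\]
The homomorphism $\alpha\mapsto\alpha^{p-1}$ maps $\F_{p^2}^\times$ onto
$T$ with kernel $\F_p^\times$. Each $\zeta\ne1$ therefore comes from $p-1$
values of $\alpha$. Summing over $\alpha$ and using
\eqref{eq:nonsplit-variance}, we obtain
\begin{equation}\label{eq:key}
 \sum_{\zeta\in T\setminus\{1\}}B\bigl(\lambda(\zeta+\zeta^{-1})\bigr)
 \le2(p-1)\lambda(p-\lambda).
\end{equation}

\subsection{Distribution of the residues}
The mean of $B$ on $\F_p$ is $(p^2-1)/6$. The residues in \eqref{eq:key}
give nearly the same mean, whatever the value of $\lambda$.

\begin{lemma}\label{lem:residues}
For $1\le\lambda\le p-1$,
\[
 \sum_{\zeta\in T}B\bigl(\lambda(\zeta+\zeta^{-1})\bigr)
 \ge\frac{p^2-1}6\,(\sqrt p-1)^2 .
\]
\end{lemma}

\begin{proof}
Parseval's identity for the indicator of $\{0,\ldots,r-1\}$ in $\F_p$ gives
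\[
 B(r)=\sum_{k=1}^{p-1}w_k\Bigl(1-\cos\frac{2\pi kr}p\Bigr),
 \qquad w_k=\frac1{1-\cos(2\pi k/p)}>0 .
\]
Averaging over $r$ shows that $\sum_kw_k=(p^2-1)/6$.

An element $s\in\F_p$ equals $\zeta+\zeta^{-1}$ for $1-\chi(s^2-4)$ values
of $\zeta\in T$. It equals $x+x^{-1}$ for $1+\chi(s^2-4)$ values of
$x\in\F_p^\times$. These two numbers have constant sum. Hence, with
$\omega=e^{2\pi i/p}$ and $c\in\F_p^\times$,
\[
 \sum_{\zeta\in T}\omega^{c(\zeta+\zeta^{-1})}
 =-\sum_{x\in\F_p^\times}\omega^{c(x+x^{-1})}.
\]
The last sum is a Kloosterman sum, and its absolute value is at most
$2\sqrt p$ by Weil's bound \cite{Weil}. Take $c=k\lambda$. Since $|T|=p+1$,
the sum in the lemma is at least $(p+1-2\sqrt p)\sum_kw_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fibres}, $|\mathcal D|=\lambda p^2(p^2-1)$ and the fibre
$S_0$ is a set of index $\lambda$. As $\mathcal D$ is a proper subset of
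$\mathcal C_p$, we have $1\le\lambda\le p-1$. The term $\zeta=1$ omitted
from \eqref{eq:key} satisfies $B(2\lambda)\le2\lambda(p-\lambda)$. Indeed,
this is clear for $\lambda<p/2$, and both sides are unchanged when
$\lambda$ is replaced by $p-\lambda$. Adding this term to \eqref{eq:key}
and applying Lemma~\ref{lem:residues} gives
\[
 \frac{p^2-1}6\,(\sqrt p-1)^2\le2p\,\lambda(p-\lambda),
\]
which is the stated inequality. Thus the proportion
$\rho=\lambda/p=|\mathcal D|/|\mathcal C_p|$ satisfies
$\rho(1-\rho)\ge\frac1{12}-o(1)$, and
$\rho\ge\frac12-\frac1{\sqrt6}-o(1)$.
\end{proof}

The theorem gives $\lambda>(\sqrt p-1)^2/12$, which excludes $\lambda=1$
for $p\ge23$. For $\lambda=1$ and $p=13,17,19$, the left side of
\eqref{eq:key} is $470$, $750$, $1218$ and the right side is $288$, $512$,
$648$. So the case $\lambda=1$ of \eqref{eq:key} recovers the theorem of
Bamberg and Mattheus. For $p=11$, where a set of index one exists, the two
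sides are $178$ and $200$.

\section{The Weil operators and their affine maps}\label{sec:weil}

\subsection{The operators}
Let $q=p^h$ be odd and put $\psi(x)=e^{2\pi i\operatorname{Tr}(x)/p}$,
where $\operatorname{Tr}$ is the trace from $\F_q$ to $\F_p$. We regard
$\mathbb C^q$ as the space of functions on $\F_q$, with
$\langle f',f\rangle=\sum_x\overline{f'(x)}f(x)$. For $v=(r,s)\in\F_q^2$
define
\[
 (D_vf)(x)=\psi\Bigl(sx+\frac{rs}2\Bigr)f(x+r),\qquad (Pf)(x)=f(-x).
\]
The product $D_vD_w$ is a unimodular multiple of $D_{v+w}$, and direct
substitution gives
\begin{equation}\label{eq:weyl}
\begin{gathered}
 D_v^*=D_{-v}=PD_vP,\qquad D_v^2=D_{2v},\qquad
 \tr(D_v^*D_w)=q\,\delta_{vw},\\
 \tr(D_vP)=1,\qquad \sum_{v\in\F_q^2}D_v=qP .
\end{gathered}
\end{equation}
In particular, the $D_v$ form a basis of the $q\times q$ matrices.

For $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\SL_2(\F_q)$
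we normalize the Weil operator as in \cite[Section~3.1]{BoMi}:
\begin{equation}\label{eq:weil}
 (U_gf)(x)=
 \begin{cases}
 \displaystyle\frac1{\sqrt q}\sum_{y\in\F_q}
   \psi\Bigl(\frac{-dx^2+2xy-ay^2}{2b}\Bigr)f(y),&b\ne0,\\[10pt]
 \displaystyle\psi\Bigl(-\frac{cx^2}{2a}\Bigr)f(a^{-1}x),&b=0.
 \end{cases}
\end{equation}
It is unitary and satisfies $U_gD_vU_g^*=D_{gv}$. The group $\mathcal C_q$
consists of the operators $D_uU_g$ up to scalar factors, and $(u,g)$ stands
for $D_uU_g$. When $q=p$, it is the group of all unitary operators that
permute the $D_v$ up to scalars under conjugation.

\subsection{The fibres of a design}
The connection between Clifford designs and transitivity is well known;
see \cite{Chau,GAE,Zhu}. We give a proof that needs no symmetry of
$\mathcal D$.

\begin{lemma}\label{lem:fibres}
Let a multiset $\mathcal D$ in $\mathcal C_q$ satisfy \eqref{eq:design}.
Then $\lambda=|\mathcal D|/[q^2(q^2-1)]$ is an integer, and every fibre
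$S_u$ has index $\lambda$.
\end{lemma}

\begin{proof}
For $x\in\F_q^2$ put $A_x=D_xPD_x^*=D_{2x}P$. By \eqref{eq:weyl}, these
Hermitian matrices satisfy $\tr A_x=1$ and $\tr(A_xA_y)=q\,\delta_{xy}$.
They therefore form an orthogonal basis, and
\begin{equation}\label{eq:point-sums}
 \sum_xA_x=qI,\qquad \sum_xA_x\otimes A_x=qF,
\end{equation}
where $F$ exchanges the two tensor factors. The operator $PU_gPU_g^*$
commutes with every $D_v$, so $U_gPU_g^*$ is a multiple of $P$. Comparing
traces shows that it equals $P$. Hence $W=D_uU_g$ satisfies
$WA_xW^*=A_{gx+u}$.

The right side of \eqref{eq:design} is the orthogonal projection of $M$
onto the span of $I$ and $F$, so it depends only on $\tr M$ and $\tr(FM)$.
It is thus the same for all $M=A_x\otimes A_y$ with $x\ne y$. By
\eqref{eq:point-sums}, the mean of these $q^2(q^2-1)$ operators already
lies in the span of $I$ and $F$, so this mean is their common projection.
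For $v\ne0$ and $M=A_0\otimes A_v$, equation \eqref{eq:design} now reads
\[
 \sum_{(u,g)\in\mathcal D}A_u\otimes A_{u+gv}
 =\lambda\sum_{x\ne y}A_x\otimes A_y .
\]
The coefficient of $A_u\otimes A_{u+w}$ gives \eqref{eq:index} for $S_u$.
\end{proof}

\section{Moments of the trace counts}\label{sec:moments}

\subsection{Sums over the three types}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
A matrix with trace $t$ and determinant $\Delta$ has the form
\[
 \frac t2I+\begin{pmatrix}r&s\\s'&-r\end{pmatrix},
 \qquad r^2+ss'=\frac{t^2-4\Delta}4 .
\]
Put $\varepsilon=\chi(t^2-4\Delta)$. There are $p(p-1)$ solutions with
$s\ne0$ and $p(1+\varepsilon)$ with $s=0$, giving $p(p+\varepsilon)$ in all.
For each $g\in S$, the map $X\mapsto Xg$ permutes the matrices of
determinant $\Delta$. Hence
\[
 \mu(t,\Delta)=\frac{|S|\,p(p+\varepsilon)}{p(p^2-1)}=\lambda(p+\varepsilon).
\]

\smallskip
\noindent\emph{The split and nilpotent pairs.}
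Here $x^2-tx+\Delta$ has a root $\alpha\in\F_p^\times$. Let $\det X=\Delta$.
Then $\tr(Xg)=t$ precisely when $\alpha$ is an eigenvalue of $Xg$. We count
the pairs $(g,v)$ with $g\in S$, $v\ne0$ and $gv=\alpha X^{-1}v$.
By \eqref{eq:index} there are $\lambda(p^2-1)$ of them. An element counted
by $n(X,t)$ occurs in $p-1$ pairs, unless $Xg=\alpha I$, when it occurs in
$p^2-1$ pairs. Dividing by $p-1$ gives
\[
 n(X,t)=\lambda(p+1)-p\,\mathbf 1_S(\alpha X^{-1}).
\]
In the split case $\alpha^2\ne\Delta$, so $\alpha X^{-1}$ does not have
determinant one and the variance is zero. In the nilpotent case
$\alpha X^{-1}$ runs once over $\SL_2(\F_p)$, where $S$ has density
$\lambda/p$. The variance is then
$p^2(\lambda/p)(1-\lambda/p)=\lambda(p-\lambda)$.

\smallskip
\noindent\emph{The sum over all $X$.}
For $X\ne0$ put
\[
 \Phi(X)=\sum_{t\in\F_p}\bigl(n(X,t)-\lambda p\bigr)^2
 =\sum_{t\in\F_p}n(X,t)^2-\lambda^2(p^3-2p),
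\]
where we used $\sum_tn(X,t)=\lambda(p^2-1)$. This depends only on the
scalar class $[X]$, and there are $p^3+p^2+p+1$ classes. The sum
$\sum_tn(X,t)^2$ counts the pairs $g,g'\in S$ with $\tr(X(g-g'))=0$.
For $g\ne g'$, the solutions $[X]$ form a projective plane, with $p^2+p+1$
points. For $g=g'$, the other $p^3$ classes are solutions as well. Therefore
\begin{align*}
 \sum_{[X]}\Phi(X)
 &=(p^2+p+1)|S|^2+p^3|S|-\lambda^2(p^3-2p)(p^3+p^2+p+1)\\
 &=\lambda p^3(p^2-1)-\lambda^2(p+1)(p^2-2p-1).
\end{align*}

\smallskip
\noindent\emph{Removing the singular $X$.}
A matrix of rank one is $X=vw^{\mathsf T}$ with $v,w\ne0$, and then
$\tr(Xg)=w^{\mathsf T}gv$. By \eqref{eq:index}, $n(X,0)=\lambda(p-1)$ and
$n(X,t)=\lambda p$ for $t\ne0$. Each of the $(p+1)^2$ classes of rank one
thus has $\Phi(X)=\lambda^2$. The $p(p^2-1)$ invertible classes contribute
the remainder,
\[
 \lambda p^3(p^2-1)-\lambda^2(p+1)(p^2-p)=p(p^2-1)\,\lambda(p^2-\lambda).
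\]
So the mean of $\Phi$ over the invertible matrices is
$\lambda(p^2-\lambda)$. Sorting these matrices by determinant, we get
\[
 \sum_{t,\Delta}\Bigl(V(t,\Delta)+\bigl(\mu(t,\Delta)-\lambda p\bigr)^2\Bigr)
 =(p-1)\lambda(p^2-\lambda).
\]
The squared term is $\lambda^2$ for the $(p-1)^2$ split and nonsplit pairs
and zero for the others. Subtracting $(p-1)^2\lambda^2$ gives
\eqref{eq:total-variance}.
\end{proof}

\subsection{The nonsplit counts modulo $p$}
Recall that $\sum_{x\in\F_p}x^j$ is $-1$ if $j$ is a positive multiple of
$p-1$ and is $0$ otherwise, with $0^0=1$. Consequently, a polynomial in $k$
variables over $\F_{p^2}$ of degree less than $k(p-1)$ has sum zero on
$\F_p^k$.

\begin{proof}[Proof of Proposition~\ref{prop:congruence}]
We compute in $\F_{p^2}$. For $y=(y_1,y_2)$ put $H(y)=(y_1y_2)^{p-1}$.
Every matrix $Y=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$
over $\F_{p^2}$ satisfies
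\begin{equation}\label{eq:determinant}
 \sum_{v\in\F_p^2}H(Yv)=(\det Y)^{p-1}.
\end{equation}
Indeed, the sum is the coefficient of $v_1^{p-1}v_2^{p-1}$ in
$(av_1+bv_2)^{p-1}(cv_1+dv_2)^{p-1}$. Since $\binom{p-1}j=(-1)^j$ in $\F_p$,
this coefficient and $(ad-bc)^{p-1}$ both equal
$\sum_{j=0}^{p-1}(ad)^j(bc)^{p-1-j}$.

Take $Y=Xg-\alpha I$ and sum \eqref{eq:determinant} over $g\in S$. As
$\alpha^2+\Delta=\alpha t$, we have
\[
 \det Y=\Delta-\alpha\tr(Xg)+\alpha^2=\alpha\bigl(t-\tr(Xg)\bigr).
\]
The last factor belongs to $\F_p$, and $|S|\equiv-\lambda\pmod p$. So the
right sides add up to
\[
 \zeta\bigl(|S|-n(X,t)\bigr)=-\zeta\bigl(\lambda+n(X,t)\bigr).
\]
By \eqref{eq:index} and $H(0)=0$, the left sides add up to
\[
 \lambda\sum_{v\ne0}\sum_{w\ne0}H(Xw-\alpha v).
\]
The sum of $H(Xw-\alpha v)$ over all $(v,w)\in\F_p^4$ is zero, because its
degree is $2(p-1)$. By \eqref{eq:determinant}, the terms with $v=0$ give
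$\Delta^{p-1}=1$ and the terms with $w=0$ give $\alpha^{2(p-1)}=\zeta^2$.
Hence
\[
 \zeta\bigl(\lambda+n(X,t)\bigr)=\lambda(1+\zeta^2).
\]
Division by $\zeta$ gives \eqref{eq:congruence}.
\end{proof}

\section{Repeated elements and prime powers}\label{sec:repeated}

In this section $S$ is a multiset of index $\lambda$ in $\SL_2(\F_q)$.
By Lemma~\ref{lem:fibres} we may take for $S$ any fibre of the design in
Theorem~\ref{thm:repeated}, and then $|\mathcal D|=q^2|S|=\lambda q^2(q^2-1)$.

\subsection{Orthogonality modulo $p$}
The bound of Delsarte, Goethals and Seidel \cite{DGS} for spherical designs
can be proved by observing that polynomials of half the degree remain
independent on the design. We use the same argument over $\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm:repeated}\textup{(a)}]
If $p$ divides $\lambda$, then $|S|\ge p(p^2-1)\ge(p+1)(p+2)(p+3)/24$.
Suppose that it does not, so that $|S|\ne0$ in $\F_p$.

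Let $R_k$ be the space of forms of degree $k$ in two variables $x,y$ over
$\F_p$, on which $G=\SL_2(\F_p)$ acts by $\rho_k(g)f=f\circ g^{-1}$. The
modules $R_0,\ldots,R_{p-1}$ are absolutely simple
\cite[Section~3]{Alperin}. Call a module \emph{averaged} if
$\sum_{g\in S}gf$ is fixed by $G$ for each of its elements $f$. Direct
sums, submodules and quotients of averaged modules are averaged, and so is
$R_0$. If $1\le k\le p-1$, $f\in R_k$ and $v\ne0$, then \eqref{eq:index} gives
\[
 \sum_{g\in S}f(g^{-1}v)=\lambda\sum_{w\in\F_p^2}f(w)=0 .
\]
A form of degree less than $p$ which vanishes on $\F_p^2$ is zero. Thus
$R_k$ is averaged.

For $1\le k\le p-2$, the multiplication map $R_1\otimes R_k\to R_{k+1}$ has
the equivariant right inverse
$f\mapsto(x\otimes\partial_xf+y\otimes\partial_yf)/(k+1)$. Its kernel
consists of the tensors $x\otimes yf-y\otimes xf$ with $f\in R_{k-1}$. Hence
$R_1\otimes R_k\cong R_{k+1}\oplus R_{k-1}$. By induction,
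$R_1^{\otimes j}$ is a direct sum of modules $R_k$ with $k\le j$ whenever
$j\le p-1$, and so it is averaged.

Now let $0\le a,b\le(p-1)/2$. The module $R_a$ is a quotient of
$R_1^{\otimes a}$. Since $R_1$ is self-dual, the dual of $R_b$ is a
submodule of $R_1^{\otimes b}$. It follows that
$\operatorname{Hom}(R_b,R_a)$ is averaged. For every linear map
$L:R_b\to R_a$, the sum $\sum_{g\in S}\rho_a(g)L\rho_b(g^{-1})$ therefore
commutes with $G$. By Schur's lemma it is zero for $a\ne b$. For $a=b$ it
is scalar, with trace $|S|\tr L$. Taking matrix units for $L$ gives
\[
 \sum_{g\in S}\rho_a(g)_{ij}\,\rho_b(g^{-1})_{kl}
 =\frac{|S|}{a+1}\,\delta_{ab}\delta_{il}\delta_{jk}.
\]
The factor $|S|/(a+1)$ is a nonzero element of $\F_p$. Hence the functions
$g\mapsto\rho_a(g)_{ij}$ are linearly independent on $S$, and the number of
distinct elements of $S$ is at least
\[
 \sum_{a=0}^{(p-1)/2}(a+1)^2=\frac{(p+1)(p+2)(p+3)}{24}.\qedhere
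\]
\end{proof}

\subsection{Odd eigenvectors of the split torus}
For $h\ge2$ we use a second moment of the Weil operators on odd functions.

\begin{lemma}\label{lem:odd-moment}
For any two odd functions $f,f'$ of norm one on $\F_q$,
\[
 \sum_{g\in S}|\langle f',U_gf\rangle|^2=2\lambda(q+1).
\]
\end{lemma}

\begin{proof}
Write the projection onto $\mathbb Cf$ as $ff^*=\sum_va_vD_v$, where
$a_v=\langle f,D_v^*f\rangle/q$. Then $a_0=1/q$, and \eqref{eq:weyl} gives
$\sum_va_v=\langle f,Pf\rangle=-1$. For $v\ne0$, equations \eqref{eq:index}
and \eqref{eq:weyl} give $\sum_{g\in S}D_{gv}=\lambda(qP-I)$. Hence
\[
 \sum_{g\in S}U_gff^*U_g^*
 =\frac{\lambda(q^2-1)}q\,I-\frac{\lambda(q+1)}q\,(qP-I).
\]
On odd functions $P=-I$, and this operator is $2\lambda(q+1)I$.
\end{proof}

We choose $f,f'$ so that every term in this sum is divisible by a power of
$p$. Fix a prime above $p$ in the field generated by the $p(q-1)$th roots
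of unity. Let $\nu$ be its valuation, with $\nu(p)=1$, and let $\tau$ be the
corresponding Teichm\"uller character of $\F_q^\times$, with $\tau(0)=0$.
For $0\le j\le q-1$, let $\sigma(j)$ be the sum of the digits of $j$ in base
$p$. Stickelberger's theorem, in the form used by Ax \cite{Ax}, says that
\begin{equation}\label{eq:stickelberger}
 \psi(x)=\sum_{j=0}^{q-1}\gamma_j\tau(x)^j\quad(x\in\F_q),
 \qquad \nu(\gamma_j)=\frac{\sigma(j)}{p-1},
\end{equation}
where $0^0=1$.

\begin{proof}[Proof of Theorem~\ref{thm:repeated}\textup{(b)}]
Put $m=\lfloor h/2\rfloor\ge1$ and
\[
 k=1,\qquad l=2+p+p^2+\dots+p^{2m-1}.
\]
Both numbers are odd, and $k+l\le2+(q-1)/2<q-1$ since $q\ge9$. Their digits
in base $p$ satisfy
\begin{equation}\label{eq:digits}
 k_r+l_r\text{ is odd}\qquad(0\le r<2m).
\end{equation}
Take $f'=\tau^k/\sqrt{q-1}$ and $f=\tau^{-l}/\sqrt{q-1}$, both extended by
zero at $0$. These are odd unit eigenvectors of the Weil operators of the
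diagonal torus. By Lemma~\ref{lem:odd-moment}, it is enough to prove that
\begin{equation}\label{eq:valuation}
 \nu\bigl(|\langle f',U_gf\rangle|^2\bigr)\ge m
\end{equation}
for every $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ in
$\SL_2(\F_q)$.

\smallskip
\noindent\emph{The case $b=0$.}
The character $\theta=\tau^{-k-l}$ is nontrivial. With $A=-c/(2a)$,
formula \eqref{eq:weil} gives
\[
 (q-1)^2|\langle f',U_gf\rangle|^2
 =\Bigl|\sum_{x\ne0}\theta(x)\psi(Ax^2)\Bigr|^2
 =\sum_{y\ne0}\theta(y)\sum_{x\in\F_q}\psi\bigl(A(y^2-1)x^2\bigr).
\]
We have included $x=0$, which is allowed because $\sum_y\theta(y)=0$. Each
inner sum is either $q$ or a quadratic Gauss sum, whose square is $\pm q$.
Its valuation is at least $h/2\ge m$.

\smallskip
\noindent\emph{The case $b\ne0$.}
Now $q(q-1)^2|\langle f',U_gf\rangle|^2=\Sigma\overline\Sigma$, where
\[
 \Sigma=\sum_{x,y\ne0}\tau(x)^{-k}\tau(y)^{-l}\,
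        \psi(Ax^2)\,\psi(A'xy)\,\psi(A''y^2)
\]
for some $A,A',A''\in\F_q$. Expand the three factors by
\eqref{eq:stickelberger} and sum over $x$ and $y$. This expresses $\Sigma$
as a combination, with algebraic integer coefficients, of the products
$\gamma_j\gamma_{j'}\gamma_{j''}$ with
\[
 2j+j'\equiv k,\qquad j'+2j''\equiv l\pmod{q-1}.
\]

Fix such a triple, and index digits by $r$ modulo $h$. Start with
$2j_r+j'_r$ units in position $r$. As long as some position contains at
least $p$ units, replace $p$ of them by one unit in the next position. This
preserves the represented number modulo $q-1$ and reduces the number of
units. Since $0<k<q-1$, the process ends at the digits of $k$. In the same
way we pass from the numbers $j'_r+2j''_r$ to the digits of $l$. Let
$e_r\ge0$ be the total number of carries out of position $r$ in the two
processes. Then
\[
 2(j_r+j'_r+j''_r)=k_r+l_r+pe_r-e_{r-1}.
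\]
By \eqref{eq:digits}, $e_r+e_{r-1}$ is odd for $2m$ values of $r$, so
$\sum_re_r\ge m$. Summing the last equation over $r$ and using
\eqref{eq:stickelberger}, we obtain
\[
 \nu(\Sigma)\ge\frac{\sigma(k)+\sigma(l)}{2(p-1)}+\frac m2 .
\]
The sum $\overline\Sigma$ has the same form, with $q-1-k$ and $q-1-l$ in
place of $k$ and $l$. Their digits are $p-1-k_r$ and $p-1-l_r$, and they
also satisfy \eqref{eq:digits}. Therefore
\[
 \nu(\overline\Sigma)\ge h-\frac{\sigma(k)+\sigma(l)}{2(p-1)}+\frac m2 .
\]
Adding the two bounds gives $\nu(\Sigma\overline\Sigma)\ge h+m$. Since
$\nu(q)=h$, this proves \eqref{eq:valuation}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin}
J.~L. Alperin, \emph{Local Representation Theory},
Cambridge University Press, 1986.

\bibitem{Ax}
J.~Ax, \emph{Zeroes of polynomials over finite fields},
Amer. J. Math. \textbf{86} (1964), 255--261.

\bibitem{BGS}
S.~Ball, P.~Govaerts and L.~Storme, \emph{On ovoids of parabolic quadrics},
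Des. Codes Cryptogr. \textbf{38} (2006), 131--145.

\bibitem{BaMa}
J.~Bamberg and S.~Mattheus, \emph{There are no sharply transitive subsets of
$\mathrm{SL}(2,q)$ for $q\ge13$}, arXiv:2608.17371 (2026).

\bibitem{BNRT}
E.~Bannai, G.~Navarro, N.~Rizo and P.~H. Tiep, \emph{Unitary $t$-groups},
J. Math. Soc. Japan \textbf{72} (2020), 909--921.

\bibitem{BoMi}
A.~Bondarenko and D.~Mitin, \emph{Small spherical $7$-designs in prime
dimensions}, arXiv preprint, November 2026.

\bibitem{Chau}
H.~F. Chau, \emph{Unconditionally secure key distribution in higher
dimensions by depolarization},
IEEE Trans. Inform. Theory \textbf{51} (2005), 1451--1468.

\bibitem{CDS}
K.~Coolsaet, J.~De~Beule and A.~Siciliano, \emph{The known maximal partial
ovoids of size $q^2-1$ of $Q(4,q)$},
J. Combin. Des. \textbf{21} (2013), 89--100; arXiv:1201.5967.

\bibitem{DB}
J.~De~Beule, \emph{On large maximal partial ovoids of the parabolic quadric
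$Q(4,q)$}, Des. Codes Cryptogr. \textbf{68} (2013), 3--10; arXiv:1201.5992.

\bibitem{DBG}
J.~De~Beule and A.~G\'acs, \emph{Complete arcs on the parabolic quadric
$Q(4,q)$}, Finite Fields Appl. \textbf{14} (2008), 14--21.

\bibitem{DGS}
P.~Delsarte, J.~M. Goethals and J.~J. Seidel, \emph{Spherical codes and
designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{GAE}
D.~Gross, K.~Audenaert and J.~Eisert, \emph{Evenly distributed unitaries: on
the structure of unitary designs},
J. Math. Phys. \textbf{48} (2007), 052104; arXiv:quant-ph/0611002.

\bibitem{Weil}
A.~Weil, \emph{On some exponential sums},
Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Zhu}
H.~Zhu, \emph{Permutation symmetry determines the discrete Wigner function},
Phys. Rev. Lett. \textbf{116} (2016), 040501.

\end{thebibliography}

\end{document}
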